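\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\R}{{\mathbb R}}
\newcommand{\II}{{\mathbb I}}
\newcommand{\sa}{{\sf a}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Long-time behavior of a fluid-filled rigid body]{An energy approach to the long-time behavior of a rigid body with a fluid-filled cavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that every Leray-Hopf solution for the free motion of a rigid body filled with a viscous incompressible fluid tends to a permanent rotation exponentially fast. This is a theorem of Galdi in the $L_2$-setting, and of Mazzone, Pr\"uss and Simonett in the $L_q$-setting.

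The proof consists of three energy estimates and the regularity theorem for the stationary Stokes problem. It needs no linearization, no maximal regularity and no weak-strong uniqueness. It yields convergence in $H^2_6$, at a rate which depends on the solution only through the length of its angular momentum.
\end{abstract}

\maketitle

\section{Introduction and formulation of the problem}

Let $\mathcal S$ be a system made of a rigid body and of a viscous incompressible fluid that occupies the whole of a cavity $\Omega$ inside the body. Suppose that no external forces act on $\mathcal S$. Zhukovskii \cite{Zh} predicted that the fluid eventually comes to rest relative to the body, and that $\mathcal S$ ends up spinning uniformly about one of its principal axes of inertia. Such a motion is called a \emph{permanent rotation}.

Global weak solutions were constructed in \cite{Ma12,SiTa}. Disser, Galdi, Mazzone and Zunino \cite{DGMZ16} proved that these solutions become strong after a finite time. They also confirmed the prediction, without a rate, unless the central moments of inertia satisfy $\lambda_1<\lambda_2=\lambda_3$. Galdi \cite{Ga17} removed this restriction and obtained exponential convergence in an $L_2$-setting. Mazzone, Pr\"uss and Simonett \cite[Theorem 6.3]{MPS} then proved that every Leray-Hopf solution with nonzero angular momentum converges exponentially to an equilibrium in $H^{2\alpha}_q(\Omega)\times\R^3$, for all $\alpha\in[0,1)$ and $q\in(1,3)$.

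Both proofs of the exponential rate start from the eventual regularity established in \cite{DGMZ16}. They locate the spectrum of the linearization at each equilibrium, show that zero is a semi-simple eigenvalue, and apply a version of the generalized principle of linearized stability \cite{PSZ}. In \cite{MPS} this is combined with an $\mathcal H^\infty$-calculus and with maximal regularity in time-weighted spaces. The same strategy has been used for Navier boundary conditions \cite{MPS2} and for a rigid body with a spherical damper \cite{AM}.

In this paper we prove the convergence theorem of \cite{MPS} directly; see Theorem~\ref{th:main}, which also admits $\alpha=1$ and $q\le6$. We reverse the usual order of the argument: the rate comes first, for the weak solution itself, and regularity is deduced from it. The energy dissipates only the relative velocity of the fluid. By testing the fluid equation with three fixed vector fields, we find a correction of the energy that also dissipates the gyroscopic term in Euler's equations. An algebraic inequality in $\R^3$ bounds the distance of the corrected energy from the equilibrium levels by this larger dissipation, and exponential decay follows. Stable and unstable equilibria, and all configurations of the moments of inertia, are treated at once. Two further energy estimates improve the norm. Apart from textbook facts on Sobolev spaces and self-adjoint operators, the only result we use without proof is the stationary Stokes estimate \eqref{stokes}.

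Several of the ideas have a history. Our test fields are a weak form of Zhukovskii's argument of taking the curl of the fluid equation. Adding a small cross term to the energy and then applying a gradient inequality of \L ojasiewicz type \cite{Lo} is the method of Haraux and Jendoubi \cite{HJ} for damped second order systems; see also \cite{BBJ}. The inequality we need is a form of the quadratic error bound for Rayleigh quotients, cf.\ \cite{Ka}. Lemma~\ref{lem:norm} goes back to \cite{KK}, and the operator $A$ of Section~\ref{se:regularity} already appears in \cite{MPS} and, in a related form, in \cite{Ga17}. The small data estimate behind eventual regularity goes back to Leray \cite{Le}. To apply it to a weak solution, we subtract an identity for the low frequencies from the energy inequality, as is done in the study of energy flux \cite{FMRT}, and we separate the frequencies by the Yosida approximation, cf.\ \cite{So}. Estimating $\partial_tv$ and then appealing to the stationary problem is classical \cite{He}. What we believe to be new is the corrected energy for the present system, and the resulting proof.

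Section~\ref{se:energy} collects the properties of the energy and of the equilibria. The corrected energy and the exponential rate are the subject of Section~\ref{se:modified}. Section~\ref{se:regularity} contains the two higher order estimates, and Section~\ref{se:long-time} the main theorem.

\medskip
We use the formulation of \cite{DGMZ16,MPS}. In a frame attached to the body, centered at the center of mass of $\mathcal S$ and aligned with its principal axes, the motion is governed by
\begin{equation}\label{problem}
\begin{aligned}
\partial_t v+v\cdot\nabla v+(\dot\sa-\dot\omega)\times x+2(\sa-\omega)\times v-\nu\Delta v+\nabla p&=0&&\text{in }\Omega\times\R_+,\\
{\rm div}\,v&=0&&\text{in }\Omega\times\R_+,\\
v&=0&&\text{on }\partial\Omega\times\R_+,\\
\II\dot\sa+(\sa-\omega)\times\II\sa&=0&&\text{in }\R_+,\\
(v(0),\sa(0))&=(v_0,\sa_0).
\end{aligned}
\end{equation}
The cavity $\Omega\subset\R^3$ is a bounded domain of class $C^2$. The fluid has density one, viscosity $\nu>0$, pressure $p$ and velocity $v$ relative to the body. The matrix $\II={\rm diag}[\lambda_1,\lambda_2,\lambda_3]$ is the inertia tensor of $\mathcal S$, the vector $\II\sa$ is its angular momentum, and
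\[
\omega=\omega(v):=\II^{-1}\int_\Omega x\times v\,dx .
\]
We write $b:=\sa-\omega$ for the angular velocity of the body.

The inner products of $\R^3$ and $L_2(\Omega)$ are denoted by $(\cdot|\cdot)$ and $(\cdot|\cdot)_\Omega$, the norm of $L_q(\Omega)$ by $|\cdot|_q$, and the Bessel potential spaces by $H^s_q(\Omega)$. Let $C^\infty_{c,\sigma}(\Omega)$ be the space of smooth solenoidal fields with compact support in $\Omega$. Its closures in $L_2(\Omega)$ and $H^1_2(\Omega)$ are $H=L_{2,\sigma}(\Omega)$ and $V$, and we set $|u|_V^2:=\nu|\nabla u|_2^2$. Constants $c,c_1,c_2$ depend only on $\Omega$, $\nu$, $\II$ and
\[
M:=|\II\sa_0|.
\]
Constants $C$, and the meaning of ``large $t$'', may in addition depend on the solution under consideration.

\section{Energy and equilibria}\label{se:energy}

\subsection{Energy and weak solutions}
The definition of $\omega$ gives
\begin{equation}\label{moment}
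(\xi\times x|u)_\Omega=(\II\xi|\omega(u)),\qquad \xi\in\R^3,\ u\in H.
\end{equation}
We introduce on $H$ the symmetric form
\[
\langle u,\psi\rangle:=(u|\psi)_\Omega-(\II\omega(u)|\omega(\psi))=(u-\omega(u)\times x|\psi)_\Omega .
\]

\begin{lemma}\label{lem:norm}
The form $\langle\cdot,\cdot\rangle$ is an inner product on $H$, and its norm $\|\cdot\|$ is equivalent to $|\cdot|_2$.
\end{lemma}

\begin{proof}
The tensor $\II$ is the sum of the inertia tensor of the solid, which is positive definite, and that of the fluid, whose quadratic form is $|\xi\times x|_2^2$. Hence $|\xi\times x|_2^2\le\theta(\II\xi|\xi)$ for some $\theta<1$. For $\xi=\omega(u)$, identity \eqref{moment} yields $(\II\xi|\xi)\le\theta^{1/2}(\II\xi|\xi)^{1/2}|u|_2$. Thus $(1-\theta)|u|_2^2\le\|u\|^2\le|u|_2^2$.
\end{proof}

From now on $H$ carries this inner product. The kinetic energy of $\mathcal S$ is
\[
{\sf E}:=\tfrac12\|v\|^2+\tfrac12(\II\sa|\sa).
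\]
The class of solutions is that of \cite[Section 6]{MPS}.

\begin{defi}
A pair $(v,\sa)$ with initial value $(v_0,\sa_0)\in H\times\R^3$ is a \emph{Leray-Hopf solution} of \eqref{problem} if it has the following properties.
\begin{enumerate}
\item $v\in C_w([0,\infty);H)\cap L_\infty(\R_+;H)\cap L_2(\R_+;V)$.
\item $\sa\in C([0,\infty))\cap C^1((0,\infty))$ and $\II\dot\sa=\II\sa\times b$.
\item For each $\psi\in C^\infty_{c,\sigma}(\Omega)$, in the sense of distributions on $(0,\infty)$,
\begin{equation}\label{weak}
\frac{d}{dt}\langle v,\psi\rangle+(\II\dot\sa|\omega(\psi))+\nu(\nabla v|\nabla\psi)_\Omega+(v\cdot\nabla v+2b\times v|\psi)_\Omega=0.
\end{equation}
\item For $s=0$ and almost every $s>0$, and for all $t\ge s$,
\begin{equation}\label{energy}
{\sf E}(t)+\int_s^t|v|_V^2\,d\tau\le{\sf E}(s).
\end{equation}
\end{enumerate}
\end{defi}

By \eqref{moment}, equation \eqref{weak} is just the first line of \eqref{problem} tested with $\psi$. Since $|(v\cdot\nabla v|\psi)_\Omega|\le c|v|_V^2|\psi|_V$, it extends to all $\psi\in V$, and $\langle v,\psi\rangle$ is locally absolutely continuous in $t$.

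We fix a Leray-Hopf solution for the rest of the paper. Let $S$ be the set of all $s>0$ such that $v(s)\in V$ and \eqref{energy} holds for all $t\ge s$. Its complement in $\R_+$ is a null set. As $\II\dot\sa$ is orthogonal to $\II\sa$, we have $|\II\sa(t)|=M$ for all $t$. In terms of the gyroscopic term
\[
g=g(\sa):=\II\sa\times\sa,
\]
the equation for $\sa$ reads
\begin{equation}\label{euler}
\II\dot\sa=g-\II\sa\times\omega .
\end{equation}

\subsection{Equilibria and their energy levels}
A pair $(0,\sa)$ is an equilibrium precisely when $g(\sa)=0$, that is, when $\sa$ is zero or an eigenvector of $\II$. The energies of those with $|\II\sa|=M$ form the finite set
\[
\Sigma:=\{M^2/(2\lambda_j):\ j=1,2,3\}.
\]

\begin{lemma}\label{lem:levels}
If $\sa\in\R^3$ and $|\II\sa|=M$, then $\dist\big(\tfrac12(\II\sa|\sa),\Sigma\big)\le c\,|g(\sa)|^2$.
\end{lemma}

\begin{proof}
The case $M=0$ is trivial. Otherwise, let $\sa_k$ be a component of $\sa$ of largest modulus, so that $\sa_k^2\ge M^2/\sum_j\lambda_j^2>0$. We have
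\begin{align*}
(\II\sa|\sa)-\frac{M^2}{\lambda_k}&=\sum_j\frac{\lambda_j}{\lambda_k}(\lambda_k-\lambda_j)\,\sa_j^2,\\
|g(\sa)|^2=\sum_{i<j}(\lambda_i-\lambda_j)^2\sa_i^2\sa_j^2&\ge\sa_k^2\sum_j(\lambda_k-\lambda_j)^2\,\sa_j^2 .
\end{align*}
In both sums on the right, only the indices with $\lambda_j\ne\lambda_k$ contribute. The modulus of the first is therefore at most a constant times the second.
\end{proof}

\section{A corrected energy and its dissipation}\label{se:modified}

Fix a scalar function $\phi\in C_c^\infty(\Omega)$ with integral one, and define a linear map $\Psi:\R^3\to C^\infty_{c,\sigma}(\Omega)$ by
\[
\Psi\xi:=\tfrac12\curl(\phi\,\II\xi).
\]
Since $\curl(\zeta\times x)=2\zeta$, an integration by parts gives $(\zeta\times x|\Psi\xi)_\Omega=(\II\zeta|\xi)$ for all $\zeta\in\R^3$. By \eqref{moment}, this means that
\begin{equation}\label{right-inverse}
\omega(\Psi\xi)=\xi .
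\end{equation}
The correction to the energy is
\[
{\sf G}:=\langle v,\Psi g\rangle=\sum_{i=1}^3 g_i\,\langle v,\Psi{\sf e}_i\rangle ,
\]
where ${\sf e}_1,{\sf e}_2,{\sf e}_3$ is the standard basis. It is bounded and locally absolutely continuous in $t$.

\begin{lemma}\label{lem:corrector}
For almost every $t$ we have $\dot{\sf G}\le-\tfrac12|g|^2+c_1|v|_V^2$, with some $c_1>0$.
\end{lemma}

\begin{proof}
The product rule, together with \eqref{weak}, \eqref{right-inverse} and \eqref{euler}, gives
\begin{align*}
\dot{\sf G}=-|g|^2&+(\II\sa\times\omega|g)+\langle v,\Psi\dot g\rangle\\
&-\nu(\nabla v|\nabla\Psi g)_\Omega-(v\cdot\nabla v+2b\times v|\Psi g)_\Omega .
\end{align*}
Since $|\II\sa|=M$, we have $|\sa|+|g|\le c$. By Poincar\'e's inequality and \eqref{euler},
\[
|\omega|\le c|v|_V,\qquad |b|\le c(1+|v|_V),\qquad |\dot g|\le c|\dot\sa|\le c(|g|+|v|_V).
\]
Moreover, the $C^1$-norm of $\Psi\xi$ is at most $c|\xi|$. Hence every term after $-|g|^2$ is bounded by $c(|g||v|_V+|v|_V^2)$, and Young's inequality completes the proof.
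\end{proof}

\begin{proposition}\label{prop:rate}
There are $\gamma>0$, depending only on $\Omega$, $\nu$, $\II$ and $M$, and $\bar\sa\in\R^3$ with $g(\bar\sa)=0$ and $|\II\bar\sa|=M$, such that
\begin{equation}\label{rate}
|\sa(t)-\bar\sa|^2+\int_t^\infty\big(|v|_V^2+|\dot\sa|^2\big)\,d\tau\le Ce^{-2\gamma t},\qquad t\ge0.
\end{equation}
\end{proposition}

\begin{proof}
Let $\delta:=1/(2c_1)$, and set
\[
{\sf L}:={\sf E}+\delta{\sf G},\qquad {\sf D}:=\tfrac12|v|_V^2+\tfrac\delta2|g|^2 .
\]
From \eqref{energy} and Lemma~\ref{lem:corrector} we obtain
\begin{equation}\label{L-decreases}
{\sf L}(t)+\int_s^t{\sf D}\,d\tau\le{\sf L}(s),\qquad s\in S,\ t\ge s.
\end{equation}
On the other hand, Lemma~\ref{lem:levels} and the bound $|{\sf G}|\le c\|v\||g|$ show that, on $S$,
\begin{equation}\label{L-distance}
\dist({\sf L},\Sigma)\le\tfrac12\|v\|^2+c|g|^2+\delta|{\sf G}|\le c_2{\sf D}.
\end{equation}
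The function ${\sf L}$ is bounded, and nonincreasing on $S$. It thus has a limit ${\sf L}_\infty$ as $s\to\infty$ in $S$, and \eqref{L-decreases} implies
\[
y(s):=\int_s^\infty{\sf D}\,d\tau\le{\sf L}(s)-{\sf L}_\infty,\qquad s\in S.
\]
In particular ${\sf D}$ is integrable, so it tends to zero along some sequence $s_n\to\infty$ in $S$. By \eqref{L-distance}, ${\sf L}_\infty\in\Sigma$. Since $\Sigma$ is finite, ${\sf L}_\infty$ is the point of $\Sigma$ nearest to ${\sf L}(s)$ for all large $s\in S$. Using \eqref{L-distance} once more, we find for almost all large $s$ that
\[
y(s)\le{\sf L}(s)-{\sf L}_\infty\le c_2{\sf D}(s)=-c_2\dot y(s).
\]
Therefore $y(t)\le Ce^{-2\gamma t}$ with $\gamma:=1/(2c_2)$.

By \eqref{euler}, $|v|_V^2+|\dot\sa|^2\le c{\sf D}$. This bounds the integral in \eqref{rate}, and also gives
\[
\int_t^\infty|\dot\sa|\,d\tau\le c\sum_{n\ge0}y(t+n)^{1/2}\le Ce^{-\gamma t}.
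\]
Hence $\sa(t)$ converges at the stated rate to some $\bar\sa$ with $|\II\bar\sa|=M$. Finally, $g(\bar\sa)=0$ because $|g|^2$ is integrable.
\end{proof}

\section{Regularity for large times}\label{se:regularity}

We use the following theorem of Cattabriga \cite{Ca}, see also \cite[Theorem IV.6.1]{GaBook}, for $q=2$ and $q=6$. \emph{If $F\in L_q(\Omega)$, and if $w\in V$ satisfies $\nu(\nabla w|\nabla\psi)_\Omega=(F|\psi)_\Omega$ for all $\psi\in V$, then $w\in H^2_q(\Omega)$ and}
\begin{equation}\label{stokes}
|w|_{H^2_q}\le c|F|_q .
\end{equation}

Let $A$ be the positive self-adjoint operator in $(H,\langle\cdot,\cdot\rangle)$ associated with the form $\nu(\nabla w|\nabla\psi)_\Omega$ on $V$. It has compact resolvent, ${\sf D}(A^{1/2})=V$, and $\|A^{1/2}u\|=|u|_V$. Taking $F=Aw-\omega(Aw)\times x$ in \eqref{stokes} shows that $|w|_{H^2_2}\le c\|Aw\|$.

Whenever $u\cdot\nabla w\in L_2(\Omega)$, define $N(u,w)\in H$ by $\langle N(u,w),\psi\rangle=(u\cdot\nabla w|\psi)_\Omega$ for $\psi\in H$. By H\"older's inequality and the embeddings $H^1_2\subset L_6$ and $H^2_2\subset L_\infty$, there is $K>0$ such that
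\begin{equation}\label{nonlinear}
\begin{aligned}
\|N(u,w)\|+\|N(w,u)\|&\le K|u|_V\|Aw\|,&&u\in V,\ w\in{\sf D}(A),\\
|(z\cdot\nabla u|z)_\Omega|&\le K|u|_V|z|_V^2,&&u,z\in V.
\end{aligned}
\end{equation}

We collect the remaining terms of \eqref{weak} in a force $f(t)\in H$, defined by
\[
\langle f,\psi\rangle=-(\dot\sa\times x+2b\times v|\psi)_\Omega,\qquad\psi\in H.
\]
Since $\II\dot\sa=\II\sa\times b$, both $\dot\sa$ and $f$ are continuous quadratic functions of $(v,\sa)\in H\times\R^3$. They are thus Lipschitz on bounded sets, and they vanish at $(0,\bar\sa)$. With \eqref{rate} this gives
\begin{equation}\label{force}
|\dot\sa|+\|f\|\le C\big(\|v\|+|\sa-\bar\sa|\big),\qquad\int_t^\infty\|f\|^2\,d\tau\le Ce^{-2\gamma t}.
\end{equation}
Embed $H$ in the dual $V'$ by means of $\langle\cdot,\cdot\rangle$. Then \eqref{weak} says that $v$ is locally absolutely continuous with values in $V'$, and that
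\begin{equation}\label{weak-f}
\langle\dot v,\psi\rangle+\nu(\nabla v|\nabla\psi)_\Omega+(v\cdot\nabla v|\psi)_\Omega=\langle f,\psi\rangle,\qquad\psi\in V.
\end{equation}
As $\II\dot\sa$ is orthogonal to $b=\sa-\omega$, we have $(\II\dot\sa|\sa)=(\II\dot\sa|\omega)=-\langle f,v\rangle$. So \eqref{energy} becomes
\begin{equation}\label{energy-f}
\tfrac12\|v(t)\|^2+\int_s^t|v|_V^2\,d\tau\le\tfrac12\|v(s)\|^2+\int_s^t\langle f,v\rangle\,d\tau,\qquad s\in S,\ t\ge s.
\end{equation}

We would like to test \eqref{weak-f} with $Av$, which is not allowed for a weak solution. The next proof extracts a substitute from \eqref{energy-f}.

\begin{proposition}\label{prop:strong}
For all large $t$ we have $v(t)\in V$ and
\begin{equation}\label{strong}
|v(t)|_V^2+\int_t^\infty\big(\|Av\|^2+\|\dot v\|^2\big)\,d\tau\le Ce^{-2\gamma t}.
\end{equation}
For almost all large $t$, the following equation holds in $H$:
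\begin{equation}\label{evolution}
\dot v+Av=f-N(v,v).
\end{equation}
\end{proposition}

\begin{proof}
For $\eps>0$ let $w:=(1+\eps A)^{-1}v$ and $z:=Aw$. Then $v=w+\eps z$, and $z\in V$ whenever $v\in V$. Set
\[
Y:=\langle v,z\rangle=|w|_V^2+\eps\|z\|^2,\qquad Z:=\nu(\nabla v|\nabla z)_\Omega=\|z\|^2+\eps|z|_V^2 .
\]
If $\mu_k$ are the eigenvalues of $A$, and $v_k$ the coefficients of $v$ in a corresponding orthonormal basis, then
\[
Y=\sum_k\frac{\mu_kv_k^2}{1+\eps\mu_k},\qquad Z=\sum_k\frac{\mu_k^2v_k^2}{1+\eps\mu_k}.
\]
For fixed $\eps$, the function $Y\le\|v\|^2/\eps$ is bounded and $Z\le|v|_V^2/\eps$ is integrable. As $\eps\downarrow0$, they increase to $|v|_V^2$ and $\|Av\|^2$, these limits being infinite if $v\notin V$ or $v\notin{\sf D}(A)$, respectively.

The operator $(1+\eps A)^{-1}$ is bounded and symmetric from $V'$ to $V$. Hence $\langle v,w\rangle$ is locally absolutely continuous with derivative $2\langle\dot v,w\rangle$, and \eqref{weak-f} gives
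\[
\tfrac12\langle v,w\rangle\Big|_s^t+\int_s^t\nu(\nabla v|\nabla w)_\Omega\,d\tau=\int_s^t\big[\langle f,w\rangle-(v\cdot\nabla v|w)_\Omega\big]\,d\tau .
\]
By skew-symmetry, $(v\cdot\nabla v|w)_\Omega=-(v\cdot\nabla w|v)_\Omega=-\eps(v\cdot\nabla w|z)_\Omega$. We subtract the last display from \eqref{energy-f} and divide by $\eps$, to obtain
\[
\tfrac12Y(t)+\int_s^tZ\,d\tau\le\tfrac12Y(s)+\int_s^t\big[\langle f,z\rangle-(v\cdot\nabla w|z)_\Omega\big]\,d\tau
\]
for $s\in S$ and $t\ge s$. Here $\langle f,z\rangle\le\|f\|^2+Z/4$, while \eqref{nonlinear} yields
\[
|(v\cdot\nabla w|z)_\Omega|\le|(w\cdot\nabla w|z)_\Omega|+\eps|(z\cdot\nabla w|z)_\Omega|\le K|w|_VZ\le KY^{1/2}Z .
\]
With $\eta(s):=|v(s)|_V^2+2\int_s^\infty\|f\|^2\,d\tau$, we arrive at
\begin{equation}\label{barrier}
Y(t)\le\Phi(t):=\eta(s)-\int_s^t\big(\tfrac32-2KY^{1/2}\big)Z\,d\tau,\qquad t\ge s.
\end{equation}

Suppose that $\eta(s)<\rho:=(4K)^{-2}$. The function $\Phi$ is continuous, and $\Phi(s)<\rho$. As long as $\Phi\le\rho$, we have $Y\le\rho$, so the bracket in \eqref{barrier} is at least $1$ and $\Phi\le\eta(s)$. Thus $\Phi$ never reaches $\rho$, and $Y(t)+\int_s^tZ\,d\tau\le\eta(s)$ for all $t\ge s$. By monotone convergence,
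\begin{equation}\label{small}
|v(t)|_V^2+\int_s^t\|Av\|^2\,d\tau\le\eta(s),\qquad t\ge s.
\end{equation}

For $t\ge1$, choose $s\in S\cap(t-1,t)$ with $|v(s)|_V^2\le\int_{t-1}^t|v|_V^2\,d\tau$. Then $\eta(s)\le Ce^{-2\gamma t}$ by \eqref{rate} and \eqref{force}, and this is less than $\rho$ if $t$ is large. So \eqref{small} bounds the first two terms in \eqref{strong}. It also shows that
\begin{equation}\label{quarter}
K|v(t)|_V\le\tfrac14\qquad\text{for all large }t.
\end{equation}
Now \eqref{weak-f} turns into \eqref{evolution}, and $\|\dot v\|\le\frac54\|Av\|+\|f\|$ by \eqref{nonlinear} and \eqref{quarter}. This bounds the last term in \eqref{strong}.
\end{proof}

\begin{proposition}\label{prop:derivative}
For almost all large $t$ we have $\dot v(t)\in V$ and $|\dot v(t)|_V\le Ce^{-\gamma t}$.
\end{proposition}

\begin{proof}
For $h\in(0,1)$, let a subscript $h$ denote evaluation at time $\tau+h$, and put
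\[
u:=v_h-v,\qquad d:=\|u\|+|\sa_h-\sa|.
\]
By \eqref{evolution}, $\dot u+Au=f_h-f-N(v_h,u)-N(u,v)$ for large times. The Lipschitz property of $f$, \eqref{nonlinear} and \eqref{quarter} give
\[
\|\dot u+Au\|\le\tfrac12\|Au\|+Cd,
\]
with $C$ independent of $h$. Since $\dot u$ and $Au$ are square integrable with values in $H$, the function $|u|_V^2$ is absolutely continuous, and
\[
\frac{d}{d\tau}|u|_V^2=2\langle\dot u,Au\rangle\le-\|Au\|^2+Cd\,\|Au\| .
\]
Let $\chi(\tau):=\tau-t+1$ for $\tau\in[t-1,t]$. As $|u|_V^2=\langle u,Au\rangle\le d\,\|Au\|$ and $0\le\chi\le1$,
\[
\frac{d}{d\tau}\big(\chi^2|u|_V^2\big)\le-\chi^2\|Au\|^2+Cd\,\chi\|Au\|\le Cd^2 .
\]
Integrating over $[t-1,t]$ and using \eqref{rate} and \eqref{strong}, we get
\[
|v(t+h)-v(t)|_V^2\le C\int_{t-1}^td^2\,d\tau\le Ch^2\int_{t-1}^{t+1}\big(\|\dot v\|^2+|\dot\sa|^2\big)\,d\tau\le Ch^2e^{-2\gamma t}.
\]
For almost every large $t$, the difference quotients converge to $\dot v(t)$ in $H$. Being bounded in $V$, they converge weakly in $V$ as well, and the assertion follows.
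\end{proof}

\section{Long-time behavior}\label{se:long-time}

We can now prove the main result, which contains \cite[Theorem 6.3]{MPS}.

\begin{theorem}\label{th:main}
Let $(v,\sa)$ be a Leray-Hopf solution of \eqref{problem} with initial value $(v_0,\sa_0)\in L_{2,\sigma}(\Omega)\times\R^3$. Then there are an equilibrium $(0,\bar\sa)$ with $|\II\bar\sa|=|\II\sa_0|$ and positive constants $\gamma$, $C$, $t_0$ such that
\[
|v(t)|_{H^2_6}+|\sa(t)-\bar\sa|\le Ce^{-\gamma t},\qquad t\ge t_0 .
\]
The rate $\gamma$ depends only on $\Omega$, $\nu$, $\II$ and $|\II\sa_0|$. In particular, $(v(t),\sa(t))$ converges exponentially to $(0,\bar\sa)$ in $H^{2\alpha}_q(\Omega)\times\R^3$ for all $\alpha\in[0,1]$ and $q\in(1,6]$.
\end{theorem}

\begin{proof}
Take $\gamma$ and $\bar\sa$ from Proposition~\ref{prop:rate}; it remains to estimate $v$. By \eqref{force}, \eqref{rate} and Propositions~\ref{prop:strong} and~\ref{prop:derivative},
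\[
|\dot\sa|+\|f\|+|\dot v|_V\le Ce^{-\gamma t}
\]
for almost all large $t$. For these $t$, equation \eqref{evolution} together with \eqref{nonlinear} and \eqref{quarter} gives $\frac34\|Av\|\le\|\dot v\|+\|f\|$. Hence $|v|_{H^2_2}\le Ce^{-\gamma t}$.

According to \eqref{weak-f}, $v(t)$ solves the stationary Stokes problem with force
\[
F=-\dot v-(\dot\sa-\omega(\dot v))\times x-2b\times v-v\cdot\nabla v .
\]
Since $V\subset L_6(\Omega)$ and $|v\cdot\nabla v|_6\le|v|_\infty|\nabla v|_6\le c|v|_{H^2_2}^2$, we have $|F|_6\le Ce^{-\gamma t}$. So \eqref{stokes} yields $|v(t)|_{H^2_6}\le Ce^{-\gamma t}$ for almost all large $t$. The bound extends to all large $t$, because $v$ is weakly continuous in $H$ and closed balls of $H^2_6(\Omega)$ are weakly compact. The last assertion follows from the embedding $H^2_6(\Omega)\hookrightarrow H^{2\alpha}_q(\Omega)$.
\end{proof}

\begin{remarks}
{\bf (a)} The smoothness of $\partial\Omega$ enters only through \eqref{stokes}. Proposition~\ref{prop:rate}, \eqref{force} and \eqref{energy-f} hold for every bounded domain $\Omega$. Using \eqref{energy-f} with $s\in(t-1,t)$ chosen as in the proof of Proposition~\ref{prop:strong}, we obtain
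\[
|v(t)|_2+|\sa(t)-\bar\sa|\le Ce^{-\gamma t}
\]
for a cavity with no regularity at all.

\smallskip\noindent
{\bf (b)} The paper \cite{MPS} also establishes well-posedness in critical spaces, describes the spectrum of the linearization, and decides the stability of each equilibrium. These results are of independent interest. They are neither used nor reproved here.
\end{remarks}

\end{document}
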